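\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fp}{\mathfrak p}
\newcommand{\one}{\mathbf 1}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\diag}{diag}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}{Definition}[section]

\begin{document}

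\title{Counterexamples to local centralizer rigidity for affine $K$-systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the two centralizer rigidity conjectures of Damjanovi\'c, Wilkinson, Wu and Xu. We construct an accessible translation on a compact homogeneous space which is a $C^\infty$ limit of volume-preserving diffeomorphisms that are not conjugate to affine maps, although their centralizers are isomorphic to its own and have no rank-one factor. The conjecture on isomorphic centralizers already fails over an irreducible lattice. The conjecture on rank-one factors fails for Weyl chamber flows, twisted or not, over reducible lattices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cZ(f)$ be the group of smooth diffeomorphisms commuting with a diffeomorphism $f$ of a closed manifold. Smale \cite{Smale} asked whether $\cZ(f)$ typically consists of the powers of $f$, and this holds in the $C^1$ category \cite{BCW}. Affine maps of homogeneous spaces often have far more symmetries. Centralizer rigidity is the principle that, near such a map, only affine maps can be so symmetric.

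Damjanovi\'c, Wilkinson, Wu and Xu \cite{DWWX} made this principle precise. Their first conjecture concerns the Lie group structure of centralizers, and the next two concern rigidity. Let $f_0$ be an affine $K$-system on a compact homogeneous space, such that $\cZ(f_0)$ has no rank-one factor. Let $f$ be a smooth diffeomorphism sufficiently $C^1$-close to $f_0$.

\smallskip
\noindent\textbf{Conjecture 2.} \emph{If $\cZ(f)$ has no rank-one factor, then $f$ is smoothly conjugate to an affine map.}

\smallskip
\noindent\textbf{Conjecture 3.} \emph{If $\cZ(f)$ is isomorphic to $\cZ(f_0)$, then $f$ is smoothly conjugate to an affine map.}

\smallskip
In \cite{Wang26}, Conjecture 3 is stated with the weaker hypothesis of virtual isomorphism and is confirmed for many elements of twisted Weyl chamber flows. We show that both conjectures are false. The conclusion can fail even when the two hypotheses hold together and the perturbation is $C^\infty$-small.

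\subsection{Setting and main results}

Homogeneous spaces are compact quotients $G/\Gamma$ with $\Gamma$ discrete. An \emph{affine map} is a composition $L_a\circ\psi$ of a left translation and an automorphism of $G$ preserving $\Gamma$. We allow rank-one factors to be merely continuous (Definition \ref{def:factor}), so our statements also exclude smooth ones.

\begin{thm}\label{thm:main}
There are a compact homogeneous space $X$, an accessible translation $f_0$ of $X$ (in particular an affine $K$-system), and volume-preserving diffeomorphisms $f_j\to f_0$ in $\mathrm{Diff}^\infty(X)$, such that for every $j\ge1$:
\begin{enumerate}
\item $\cZ(f_j)$ and $\cZ(f_0)$ are isomorphic Lie groups;
\item neither $\cZ(f_j)$ nor $\cZ(f_0)$ has a rank-one factor;
\item $f_j$ is not topologically conjugate to an affine map of $X$, and is not $C^1$ conjugate to an affine map of any homogeneous space.
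\end{enumerate}
Moreover, every homeomorphism commuting with $f_0$ or with $f_j$ is smooth.
\end{thm}

This space $X$ is a product $Y\times Y$. However, an irreducibility assumption does not rescue Conjecture 3.

\begin{thm}\label{thm:irred}
There is a compact homogeneous space
\[
Y=(G_0\ltimes N)/(\Gamma_0\ltimes N_\Z),
\]
where $\Gamma_0$ is an irreducible lattice in $G_0=\SL_2(\R)^2$ and $N$ is two-step nilpotent, with the following property. Some accessible translation $f_0$ of $Y$, whose centralizer has no rank-one factor, is a $C^\infty$ limit of volume-preserving diffeomorphisms $f_j$ satisfying (1) and (3) of Theorem \ref{thm:main}.
\end{thm}

The centralizers are explicit. In Theorem \ref{thm:irred} they are all isomorphic to
\begin{equation}\label{eq:group}
\R^2\times(\Z/2\Z)^2\times\mathbb T^{12}\times(\mathbb T^6\rtimes\Lambda),
\end{equation}
where $\Lambda$ is an infinite group of units in a quartic number field. In Theorem \ref{thm:main} they are isomorphic to the square of this group.

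Conjecture 2 fails in a more classical setting. As in \cite{Wang26}, let $G_0$ be a connected real-split semisimple group with finite center and all simple factors of rank at least two, and let $\Gamma_0$ be a cocompact lattice. Let $X$ be either $G_0/\Gamma_0$ or $(G_0\ltimes\R^d)/(\Gamma_0\ltimes\Z^d)$, where the representation on $\R^d$ has no trivial component. The \emph{(twisted) Weyl chamber flow} is the left action of a split Cartan subgroup $\exp\mathfrak a$.

\begin{thm}\label{thm:wcf}
Suppose that $\Gamma_0$ is reducible. Let $f_0=L_{\exp e}$, where $e\in\mathfrak a$ is non-zero in every simple factor. Then $\cZ(f_0)$ has no rank-one factor, and $f_0$ is a $C^\infty$ limit of volume-preserving diffeomorphisms whose centralizers have no rank-one factor and which are not $C^1$ conjugate to affine maps.
\end{thm}

Generic elements are included. This gives a negative answer to the first question in \cite[\S1.2]{Wang26}, and to the corresponding question for semisimple quotients in \cite{Wang}.

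\subsection{Some history and further questions}

The model for the conjectures is the case of irreducible hyperbolic toral automorphisms, where rigidity follows from the theorem of Rodriguez Hertz and Wang \cite{RHW}. The partially hyperbolic theory began with \cite{DWX}. Z.~W.~Wang treated generic elements of Weyl chamber flows in \cite{Wang}, and twisted flows and many non-generic elements in \cite{Wang26}. Wang and Wilkinson \cite{WW} treated diagonal maps of $\SL_n(\R)/\Gamma$, $n\ge5$, under a regularity hypothesis. Our examples are consistent with these results. The perturbations in Theorem \ref{thm:wcf} are only shown to commute with an $\R^2$-action, and the translations in Theorems \ref{thm:main} and \ref{thm:irred} have a non-trivial unipotent part.

The $\R^2$ time change in Section \ref{sec:time} is due to Vinhage \cite{Vin}. He applied it to products of three-dimensional Anosov flows to disprove a form of the Katok--Spatzier conjecture; see also \cite{MS}. Theorem \ref{thm:wcf} transfers his idea to the present setting, with a different proof that excludes continuous factors. In such a construction the centralizer loses symmetries. The main new point of this paper is that the lost symmetries can be replaced exactly. It was already noted in \cite{DWWX} that the centralizer of an affine perturbation of $f_0$ need not be contained in $\cZ(f_0)$.

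The examples suggest two weaker statements, which we do not address.
\begin{enumerate}
\item Does Conjecture 3 hold in general if the isomorphism is required to respect the outer actions of the two centralizers on $\pi_1(X)$? Our isomorphisms do not.
\item Does Conjecture 2 hold in general if one also excludes rank-one factors that appear after a time change, as Vinhage proposes for Anosov actions?
\end{enumerate}

\subsection{Organization and outline of the proof}

Section \ref{sec:prelim} collects preliminaries. Section \ref{sec:time} studies time changes and proves Theorem \ref{thm:wcf}.

The space $Y$ is built in Section \ref{sec:space}. It fibers over $G_0/\Gamma_0$, and the fiber is a product of three nilmanifolds with isomorphic central tori $T_1,T_2,T_3$. The map $f_0$ is the time-one map of a diagonal flow, composed with a translation in each nilmanifold. These translations have separate roles, established in Section \ref{sec:affine}.

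The first translation ties automorphisms of the first nilmanifold to diagonal translations of the base. Neither commutes with $f_0$ alone, but suitable products do. They form a copy of $\Lambda$ acting on $T_1$, which gives the centralizer higher rank. The second translation is by a generic $\theta\in T_2$, and it prevents automorphisms of infinite order of the second nilmanifold from commuting with $f_0$. The third translation removes unwanted finite symmetries.

We then make two small changes. A time change of the flow makes the map non-affine and destroys the copy of $\Lambda$ acting on $T_1$. Moving $\theta$ to a nearby special point creates a copy of $\Lambda$ acting on $T_2$. Section \ref{sec:cent} proves that nothing else happens to the centralizer, and Section \ref{sec:proofs} concludes.

\section{Setting and preliminaries}\label{sec:prelim}

\subsection{Affine maps}

Throughout, $G=G_0\ltimes N$ is connected and perfect, $G_0$ is real-split semisimple with finite center, $N$ is simply connected nilpotent, and $\Gamma=\Gamma_0\ltimes N_\Z$ is a cocompact lattice. Every irreducible factor of $\Gamma_0$ has rank at least two. By Borel density, $\Ad\Gamma$ is Zariski dense in $\Ad G$. We give $X=G/\Gamma$ a metric induced by a right-invariant one on $G$.

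The \emph{linear part} of $g=L_a\circ\psi$ is $\psi_g=\Inn(a)\circ\psi$. It satisfies $g(yx)=\psi_g(y)g(x)$ for $y\in G$ and $x\in X$. We use the same letter for an automorphism and its derivative. The stable and unstable subgroups of $\psi_g$ generate a connected normal subgroup $H_g$, whose orbits are the accessibility classes of $g$. If $H_g\supset G_0$, then $G/H_g$ is perfect and nilpotent, so $H_g=G$. In that case $g$ is accessible and is a $K$-system \cite{Dani}; see also \cite[\S1]{DWWX}.

\subsection{Rank-one factors}

\begin{defi}\label{def:factor}
A group $\cZ<\mathrm{Diff}^\infty(X)$ \emph{has a rank-one factor} if there are
\begin{itemize}
\item a continuous surjection $\pi$ from $X$ onto a compact metric space $X'$ with more than one point;
\item a locally compact group $H$ acting continuously on $X'$, with a compact normal subgroup $C$ such that $H/C$ is a closed subgroup of $\R$;
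\item a finite-index subgroup $\cZ'<\cZ$ and a continuous homomorphism $\sigma:\cZ'\to H$ with $\pi\circ g=\sigma(g)\circ\pi$ for $g\in\cZ'$.
\end{itemize}
\end{defi}

Write $\bar\sigma:\cZ'\to\R$ for the induced homomorphism. The group $\cZ'$ contains every flow in $\cZ$, since $\R$ is divisible. The kernel of $\bar\sigma$ acts equicontinuously on $X'$. Hence
\begin{equation}\label{eq:distal}
g_m\in\ker\bar\sigma,\quad d(g_mx,g_my)\to0\quad\Longrightarrow\quad\pi(x)=\pi(y).
\end{equation}
In particular, if $g\in\ker\bar\sigma$ is affine, then $\pi$ is constant on $H_g$-orbits.

\subsection{Results that we use}

Besides the standard theorems of Levi, Malcev and Moore, we use the following.

\begin{enumerate}
\item[(F1)] Accessibility is $C^1$-open at a partially hyperbolic diffeomorphism with smooth stable and unstable bundles \cite{GPS,PS}.
\item[(F2)] A lattice whose irreducible factors have rank at least two, in a semisimple group with finite center, has finite abelianization \cite{Mar}.
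\item[(F3)] A split Cartan subgroup of $G_0$ has a compact orbit in $G_0/\Gamma_0$ \cite{PR}.
\item[(F4)] An automorphism of a product of irreducible cocompact lattices in $\mathrm{PSL}_2(\R)^2$ extends to the ambient group \cite{Mostow}.
\item[(F5)] On an irreducible compact quotient of $\mathrm{PSL}_2(\R)^2$, there are $C,\ell,\eta>0$ such that
\[
|\langle q\circ\exp h,q'\rangle|\le Ce^{-\eta|h|}\|q\|_{C^\ell}\|q'\|_{C^\ell}
\]
for all diagonal $h$ and all smooth $q,q'$ of mean zero. This combines the strong spectral gap \cite{KeSa} with \cite[\S3]{KM}.
\item[(F6)] Volume forms of total mass one converging in $C^\infty$ to a given one are carried to it by diffeomorphisms converging in $C^\infty$ to the identity \cite{Moser}.
\end{enumerate}

\section{Time changes}\label{sec:time}

\subsection{The construction}

Let $k\in\{1,2\}$. Suppose that $\fg_0$ is a direct sum of non-zero ideals $\fg_1,\dots,\fg_k$, and that $\Gamma_0$ projects to a lattice in the adjoint group of each $\fg_i$. Let $X_i$ be the corresponding compact quotient, and let $G_i<G_0$ be the connected subgroup with Lie algebra $\fg_i$. The natural map $X\to\prod X_i$ is onto, and we view functions on $X_i$ as functions on $X$.

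Let $e_i\in\fg_i$ be diagonalizable over $\R$ and non-zero in each simple factor of $\fg_i$. It generates an ergodic flow $\varphi_i^t$ on $X_i$. Put
\[
e=\sum e_i,\qquad t\cdot e=\sum t_ie_i\quad(t\in\R^k),\qquad \fr=\{t\cdot e:t\in\R^k\}.
\]
Let $\varepsilon_i$ be the standard basis of $\R^k$ and let $\one=\sum\varepsilon_i$.

Choose smooth functions $q_i$ on $X_i$ such that
\begin{equation}\label{eq:q}
\int q_i=0,\qquad q_i\equiv-1\text{ on some orbit of }\varphi_i .
\end{equation}
They exist by (F3). Set $Q_i(s,x)=\int_0^sq_i(\varphi_i^ux)\,du$. Let $i'=1$ if $k=1$, and $i'=3-i$ if $k=2$. For $\delta\ge0$ with $\delta\max\|q_i\|_\infty\le\frac13$, define
\[
c(t,x)=t+\delta\sum_iQ_i(t_i,x)\,\varepsilon_{i'} .
\]
This is a cocycle over the action of $\exp\fr$. The map $t\mapsto c(t,x)$ is a diffeomorphism of $\R^k$, since it differs from the identity by a $\frac13$-Lipschitz map in the sup norm. Therefore
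\[
\alpha(c(t,x))\,x=\exp(t\cdot e)\,x
\]
defines a smooth action $\alpha$ of $\R^k$ on $X$. For $k=2$ this is Vinhage's construction.

For $k=1$ the generator of $\alpha$ is $e/J$, with $J=1+\delta q_1$. For $k=2$ the generators are $(e_i-\delta q_ie_{i'})/J$, with $J=1-\delta^2q_1q_2$. The numerators are divergence free, so $\alpha$ preserves the probability measure $J\,\mathrm{vol}$.

Let $n\in N$ commute with $\exp\fr$. The $q_i$ are $N$-invariant, so $L_n$ commutes with $\alpha$. Our perturbations are the maps
\[
f=f_{\delta,n}=\alpha(\one)\circ L_n .
\]
They preserve $J\,\mathrm{vol}$ and depend continuously on $(\delta,n)$ in the $C^\infty$ topology. The map $f_{0,n}$ is the accessible translation by $\exp(e)n$. Define $\tau_m(x)\in\R^k$ by $c(\tau_m(x),x)=m\one$. Then for $m\in\Z$,
\begin{equation}\label{eq:F}
f^m(x)=F_m(x)\,x,\qquad F_m(x)=\exp(\tau_m(x)\cdot e)\,n^m,\qquad |\tau_m(x)-m\one|\le C\delta|m|,
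\end{equation}
where $C$ depends only on the $q_i$.

\begin{lem}\label{lem:growth}
Let $\delta>0$. The limit $\chi(x)=\lim_{m\to\infty}\frac1m\log\|\Ad F_m(x)\|$ exists and takes different values at two points of $X$. The map $f$ is not $C^1$ conjugate to an affine map.
\end{lem}

\begin{proof}
Let $\lambda>0$ be the largest eigenvalue of $\ad e$. At almost every $x$ we have $Q_i(s,x)=o(s)$, so $\tau_m(x)=m\one+o(m)$. As $\Ad n$ is unipotent, $\chi(x)=\lambda$. If $x$ projects to the orbits in \eqref{eq:q}, then $\tau_m(x)=m\one/(1-\delta)$ and $\chi(x)=\lambda/(1-\delta)$.

In the right-invariant frame, $Df^m(x)$ preserves $\fr$ and induces $\Ad F_m(x)$ on $\fg/\fr$. It is uniformly bounded on $\fr$, because $f$ preserves the generators of $\alpha$. So at these two points $\|Df^m(x)\|$ has growth rate $\chi(x)$. For an affine map, $\|Df^m(x)\|$ does not depend on $x$, and a $C^1$ conjugacy preserves growth rates.
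\end{proof}

\subsection{Absence of rank-one factors}

The next proof uses the periodic cycle functional of Katok and Kononenko \cite{KK}.

\begin{prop}\label{prop:nofactor}
If $k=2$ and $\delta>0$, then $\cZ(f)$ has no rank-one factor.
\end{prop}

\begin{proof}
Suppose that $\pi$ is such a factor. Then $\alpha$ acts on $X'$, and $\ker\bar\sigma$ contains $\alpha(\R\xi)$ for some $\xi\ne0$. By symmetry we may assume $\xi_1\ge|\xi_2|$. We will show that $\alpha(\R\varepsilon_2)$ acts trivially on $X'$.

Call $w\in G_1$ a \emph{letter} if it lies in the stable or the unstable subgroup of $\exp e_1$. Letters generate $G_1$. For a letter $w$ put
\[
P(w,x)=\lim\big(Q_1(s,wx)-Q_1(s,x)\big),
\]
where $s\to+\infty$ in the stable case and $s\to-\infty$ in the unstable case. By exponential contraction, the limit is continuous in $(w,x)$. As a function of $x$ it is defined on $X_1$ and has mean zero. Extend $P$ to words by $P(w\mathbf w,x)=P(\mathbf w,x)+P(w,\mathbf wx)$.

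\smallskip
\noindent\textbf{Step 1.} \emph{For every word $\mathbf w$ and every $x\in X$,}
\begin{equation}\label{eq:hol}
\pi(x)=\alpha\big(\delta P(\mathbf w,x)\varepsilon_2\big)\,\pi(\mathbf wx).
\end{equation}
It is enough to treat one letter $w$, say a stable one. Solve $c(t,x)=s\xi$ for $t$. Then $t_1\to+\infty$ as $s\to+\infty$. Since $q_2$ is $G_1$-invariant, $c(t,wx)-c(t,x)\to\delta P(w,x)\varepsilon_2$. Thus
\[
\alpha(s\xi)\,\alpha\big(\delta P(w,x)\varepsilon_2\big)\,wx=\alpha(o(1))\exp(t\cdot e)\,wx .
\]
Since $w$ commutes with $e_2$, this point is asymptotic to $\exp(t\cdot e)x=\alpha(s\xi)x$. Now apply \eqref{eq:distal}.

\smallskip
\noindent\textbf{Step 2.} \emph{Some word $\mathbf w$ with product $1\in G_1$ has $P(\mathbf w,\cdot)\not\equiv0$.}

Otherwise $P$ descends to a cocycle $G_1\times X_1\to\R$. By Baire's theorem, each compact subset of $G_1$ consists of products of boundedly many bounded letters, so $P$ is locally bounded. At the base point $o\in X_1$, the restriction of $P(\cdot,o)$ to the stabilizer of $o$ is a homomorphism. It vanishes by (F2). Hence $P(g,x)=u(gx)-u(x)$ for a bounded function $u$ on $X_1$, and $P$ is bounded.

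Let $a_s=\exp(se_1)$. The identity
\[
P(a_sga_s^{-1},a_sx)=P(g,x)-Q_1(s,gx)+Q_1(s,x)
\]
holds for letters, hence for all $g\in G_1$. So $Q_1(s,y)-Q_1(s,x)$ is bounded over all $s,x,y$. Integrating in $y$ shows that $Q_1$ is bounded, contrary to \eqref{eq:q}.

\smallskip
\noindent\textbf{Step 3.} Take $\mathbf w$ from Step 2. The function $P(\mathbf w,\cdot)$ has mean zero, so it is non-constant and its range on $X_1$ contains an interval. By \eqref{eq:hol}, the subgroup
\[
\{s\in\R:\alpha(s\varepsilon_2)\pi(x)=\pi(x)\}
\]
is constant along $G_1$-orbits and contains $\delta P(\mathbf w,x)$. Since $G_1$ is transitive on $X_1$, this subgroup contains an interval and equals $\R$.

Thus $\alpha(\R\varepsilon_2)$ acts trivially on $X'$, and \eqref{eq:distal} holds for its elements. Repeating the argument with $\xi=\varepsilon_2$ and the indices exchanged shows that $\alpha(\R\varepsilon_1)$ also acts trivially. So $\pi$ is constant on the orbits of $\exp\fr$. One of them is dense, which is a contradiction.
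\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wcf}]
Choose a plane in $\mathfrak a$ that projects injectively to each simple factor. Its exponential lies in $\cZ(f_0)$. Given a rank-one factor $\pi$, some non-zero $h$ in this plane has $g=L_{\exp h}\in\ker\bar\sigma$. Then $H_g=G$, so $\pi$ is constant, a contradiction.

Since $\Gamma_0$ is reducible, the construction applies with $k=2$ and $n=1$. Let $\delta\to0$ and use Lemma \ref{lem:growth} and Proposition \ref{prop:nofactor}. By (F6), a conjugation makes the perturbations preserve Haar measure.
\end{proof}

\section{The model space}\label{sec:space}

\subsection{Construction}

We refer to \cite{Voight} for quaternion algebras. Let $E=\Q(\sqrt{17})$, with ring of integers $\mathfrak o$ and non-trivial automorphism $\lambda\mapsto\lambda^*$. The prime $2$ splits, say $2\mathfrak o=\fp\fp^*$. Let $D$ be a quaternion division algebra over $E$ that splits at $\fp$, at $\fp^*$ and at both real places. Let $\cO$ be a maximal order, let $D^0$ be the space of pure quaternions, and put $\cO^0=\cO\cap D^0$. We have
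\[
D_\R=D\otimes_\Q\R=D_1\oplus D_2,\qquad D_i\cong M_2(\R).
\]
The group $\Gamma_0$ of elements of norm one in $\cO$ is an irreducible cocompact lattice in $G_0=\SL_2(\R)^2\subset D_\R$.

Fix $\gamma_0\in\Gamma_0$ whose image in $D_1$ is hyperbolic, and choose the isomorphism $D_1\cong M_2(\R)$ so that this image is diagonal. Let
\[
\Lambda=\Gamma_0\cap E(\gamma_0).
\]
This is an infinite abelian group. It consists exactly of the elements of $\cO^\times$ whose image in $D_1$ is diagonal with determinant one.

The map $B(x,y)=\bar xy-\bar yx$ from $D\times D$ to $D^0$ is alternating and $E$-bilinear. It is non-degenerate, its values span $D^0$, and
\begin{equation}\label{eq:B}
B(axu,ayu)=\Nrd(a)\,\bar u\,B(x,y)\,u .
\end{equation}
Let $D^*$ denote the space $D^0$ with the twisted scalar multiplication $\lambda\cdot p=\lambda^*p$. It carries the $E$-bilinear form $\Trd(pp')^*$. On $D\otimes_ED^*$ put
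\[
B(x\otimes p,y\otimes p')=\Trd(pp')^*\,B(x,y).
\]
Define three real vector spaces
\[
W_1=(D\otimes_ED^*)\otimes_\Q\R=(D_1\otimes D_2^0)\oplus(D_2\otimes D_1^0),\qquad W_2=W_3=D_\R .
\]
They contain the lattices $\cO\otimes_{\mathfrak o}\cO^0$, $\cO$ and $\cO$. Let $\fz_1,\fz_2,\fz_3$ be copies of $D^0_\R$, each with the lattice $\cO^0$, and let $T_i=\fz_i/\cO^0\cong\mathbb T^6$. Set $W=\bigoplus W_i$ and $\fz=\bigoplus\fz_i$, with lattices $W_\Z$ and $\fz_\Z$. Let $B:W\times W\to\fz$ be the orthogonal sum of the three maps $W_i\times W_i\to\fz_i$.

Define $N=W\times\fz$, with the product
\[
(x,z)(y,z')=(x+y,\ z+z'+B(x,y)),
\]
and let $N_\Z=W_\Z\times\fz_\Z$. These are exponential coordinates, and the center of $N$ is $\fz$. The group $G_0$ acts on $D_\R$ by left multiplication, on the tensor factors $D_i^0$ by conjugation, and trivially on $\fz$. This action preserves $B$, and $\Gamma_0$ preserves $N_\Z$. The irreducible submodules of $W_1$ have dimension $6$, and those of $W_2\oplus W_3$ have dimension $2$. The element $-1\in\Gamma_0$ acts on $W$ by $-1$.

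The group $G=G_0\ltimes N$ is perfect. We put $\Gamma=\Gamma_0\ltimes N_\Z$ and $Y=G/\Gamma$.

For $u\in\cO^\times$ and $i=1,2$, let $R^i_u$ act on $W_i$ by right multiplication by $u$ (on the first tensor factor if $i=1$) and on $\fz_i$ by $z\mapsto\bar uzu$. Let it act trivially on $G_0$ and on the other summands. By \eqref{eq:B} this is an automorphism of $G$ preserving $\Gamma$.

\smallskip
\noindent\textbf{Convention.} From now on $X=Y^k$ with $k\in\{1,2\}$. The symbols $G,G_0,\Gamma,W_i,\fz_i$, and so on, also denote the $k$-fold products. Formulas written for one copy are applied in each copy.

\subsection{Automorphisms}

Let $\tilde G=\tilde G_0\ltimes N$ be the universal cover of $G$, and let $\tilde\Gamma=\tilde\Gamma_0\ltimes N_\Z=\pi_1(X)$ be the preimage of $\Gamma$. The first lemma is of a familiar type; compare \cite{Witte} and \cite[\S3]{Wang26}.

\begin{lem}\label{lem:extend}
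Every automorphism $\phi$ of $\tilde\Gamma$ extends uniquely to $\tilde G$. The extension descends to an automorphism of $G$ preserving $\Gamma$.
\end{lem}

\begin{proof}
We first check that $\Hom(\tilde\Gamma,\R)=0$. The subgroup $[\tilde\Gamma,N_\Z]$ has finite index in $N_\Z$, so it suffices to consider $\tilde\Gamma_0$, one copy at a time. This is a central extension by $\Z^2$ of an irreducible lattice in $\mathrm{PSL}_2(\R)^2$. Its real Euler classes are spanned by the two area forms on $\mathbb H^2\times\mathbb H^2$. These classes are independent, as their squares vanish and their product is the volume class. So a homomorphism to $\R$ kills the center, and is then zero by (F2).

The largest normal solvable subgroup of $\tilde\Gamma$ is $S=Z\ltimes N_\Z$, where $Z\cong\Z^{2k}$ is the center of $\tilde\Gamma_0$. The elements of $S$ having a non-zero power in $[\tilde\Gamma,S]$ form exactly $N_\Z$. So $\phi$ preserves $N_\Z$ and induces an automorphism of $\tilde\Gamma_0$. By (F4), the latter agrees with some $\psi_1\in\mathrm{Aut}(\tilde G_0)$ up to a homomorphism into the center of $\tilde G_0$. This center is torsion free, so the homomorphism is trivial.

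By Malcev's theorem $\phi|N_\Z$ extends to $N$. The linear maps induced on $W=N/\fz$ and on $\fz$ define an automorphism $\psi_2$ of $W\times\fz$. By Borel density, $\psi=(\psi_1,\psi_2)$ is an automorphism of $\tilde G$.

Modulo $\fz$, the map $\psi^{-1}\phi$ is the identity on $N_\Z$, and on $\tilde\Gamma_0$ it is given by a cocycle with values in $W$. A central element of $\tilde\Gamma_0$ acts on $W$ by $-1$, so this cocycle is a coboundary. After composing $\psi$ with conjugation by an element of $N$, we find that $\psi^{-1}\phi(\gamma)\gamma^{-1}\in\fz$ for all $\gamma\in\tilde\Gamma$. This is a homomorphism in $\gamma$, so it is trivial. Thus $\psi$ extends $\phi$.

An automorphism that fixes $\tilde\Gamma$ pointwise commutes with $\Ad\tilde G$, by Zariski density. It therefore differs from the identity by a homomorphism to the center, which is trivial as $\tilde G$ is perfect. This proves uniqueness. Finally, all automorphisms of $\fg_0$ integrate to $G_0$, so $\psi$ descends to $G$.
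\end{proof}

\begin{lem}\label{lem:aut}
Let $\psi$ be an automorphism of $G$ that preserves $\Gamma$ and is the identity on $\fz_3$. Then $\psi=\Inn(\gamma)\circ R^1_{u_1}R^2_{u_2}$ with $\gamma\in\Gamma$ and $u_1,u_2\in(\cO^\times)^k$.
\end{lem}

\begin{proof}
Consider the map induced by $\psi$ on $W=N/\fz$. It normalizes the action of $G_0$. Each summand $D_i$ of $W_3$ is the set of $x\in W$ with $B(x,W)\subset D_i^0\subset\fz_3$, so it is preserved by $\psi$. On it $\psi$ normalizes the left action of $\SL_2(\R)$. Hence $\psi(x)=axb$ with $a,b\in\mathrm{GL}_2(\R)$.

By \eqref{eq:B}, we have $\det(ab)\,b^{-1}zb=z$ for all $z\in D_i^0$. Conjugation by $b$ has determinant one on this three-dimensional space, so it is trivial. We may therefore take $b=1$ and $\det a=1$. Thus $\psi$ acts on $W_3$ as left multiplication by an element of $G_0$. This element preserves $\cO$, so it lies in $\Gamma_0$. After composing with an inner automorphism from $\Gamma_0$, we may assume that $\psi$ is trivial on $W_3$. It is then trivial on $G/N$, which acts faithfully on $W_3$.

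Now $\psi$ commutes with $G_0$ on $W$. It preserves $W_1\oplus W_2$, which is the annihilator of $W_3$ under $B$. By Schur's lemma it acts on $W_1$ and on $W_2$ by right multiplications by elements of $D_\R^\times$. These preserve the lattices, so they lie in $\cO^\times$. After composing with some $R^1_{u_1}R^2_{u_2}$, we may assume that $\psi$ is trivial on $W$, and hence on $\fz$.

Levi subgroups are conjugate, so $\psi(G_0)=wG_0w^{-1}$ with $w\in N$. The automorphism $\Inn(w^{-1})\psi$ fixes $G_0$ pointwise. It therefore preserves the subspace $W$ of the Lie algebra of $N$, and it is the identity. So $\psi=\Inn(w)$. Since $\psi$ preserves $\Gamma$, the image of $w$ in $W/W_\Z$ is fixed by $\Gamma_0$. It remains to show that such a fixed point is zero.

Using $-1\in\Gamma_0$, we see that the point has order at most two. So it suffices to show that $\Gamma_0$ has no non-zero fixed vector in
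\[
W_\Z/2W_\Z=W_\Z/\fp W_\Z\oplus W_\Z/\fp^*W_\Z .
\]
By strong approximation, there is $\gamma\in\Gamma_0$ which has order three in $\cO/\fp\cO\cong M_2(\mathbb F_2)$ and is congruent to $1$ modulo $\fp^*$. Then $\gamma-1$ is invertible on $\cO/\fp\cO$. Also $\gamma$ acts trivially on $\cO^0/\fp^*\cO^0$, which is the reduction modulo $\fp$ of the twisted tensor factor. Hence $\gamma-1$ is invertible on $W_\Z/\fp W_\Z$. The other summand is symmetric.
\end{proof}

\section{Affine symmetries}\label{sec:affine}

\subsection{The translations}

In the $i$-th copy of $\fg_0$ we take
\[
e_i=\big(\diag(2,-2),\ \diag(1,-1)\big).
\]
Its eigenvalues are $\pm2,\pm1$ on $D_\R$, and they are odd on $D_2\otimes D_1^0$. So the kernel $W^0$ of $e$ on $W$ lies in $D_1\otimes D_2^0$.

Let $p_\pm\in D_2^0$ be root vectors of weights $\pm2$ with $\Trd(p_+p_-)=1$. In each copy,
\[
\iota(x)=\diag(1,0)\,x\otimes p_-+\diag(0,1)\,x\otimes p_+
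\]
is an isomorphism $D_1\to W^0$. Direct computation gives
\begin{equation}\label{eq:iota}
B(\iota x,\iota y)=B(x,y)\in D_1^0\subset\fz_1,\qquad
(a_1,a_2)\,R^1_u\,\iota(x)=\iota(a_1a_2^{-2}xu)
\end{equation}
for diagonal $(a_1,a_2)\in G_0$. Here and below, $u$ is identified with its image in $D_1$ when it multiplies an element of $D_1$. The centralizer of $e$ in $G$ is the product of the diagonal subgroup of $G_0$ and $N^0=W^0\times\fz$.

Put $v=\iota(1)$. For $\theta\in D_\R^0$ and $\omega\in\fz_3$, define
\[
n=n(\theta,\omega)=\big(v,\,(0,\theta,\omega)\big)\in N^0 .
\]
When $k=2$, we use the same $v$ and $\theta$ in both copies, and $\omega$ has $12$ coordinates. Coordinates always refer to a basis of the lattice. We call $n$ \emph{admissible} if the coordinates of $\omega$ are linearly independent over $\Q$ modulo the $\Q$-span of $1$ and the coordinates of $\theta$.

Let $\cC(n)$ be the group of affine maps $g$ of $X$ such that
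\[
\psi_g(e)=e,\qquad\psi_g(n)\in n\,\fz_\Z .
\]
These maps commute with $L_{\exp e}$ and $L_n$. Let $\cC_0(n)$ be the subgroup acting trivially on the base $\prod X_i$. Finally, put
\[
S(\theta)=\{u\in\cO^\times:\bar u\theta u-\theta\in\cO^0\},\qquad
h_u=L_{(u^{-1},1)}\circ R_u^1\quad(u\in\Lambda).
\]

\begin{prop}\label{prop:affine}
Let $n$ be admissible. Then $\cC(n)$ is the product over the $k$ copies of
\[
\exp(\R e_i)\times\exp(\R v)\times\langle(1,-1)\rangle\times(T_1\rtimes\Lambda)\times(T_2\rtimes S(\theta))\times T_3 .
\]
Here $\Lambda$ acts through the maps $h_u$, the group $S(\theta)$ acts through the maps $R^2_u$, and the other factors act by left translations. The group $\cC_0(n)$ is the product over the copies of
\[
\exp(\R v)\times\langle(1,-1)\rangle\times(T_1\times\{\pm1\})\times(T_2\rtimes S(\theta))\times T_3 .
\]
\end{prop}

\begin{proof}
Let $g\in\cC(n)$. Up to conjugation by an element of $N$, the automorphism $\psi_g$ preserves $G_0$. Comparing dimensions of irreducible submodules, we see that it preserves $W_1\times\fz_1$ and $(W_2\oplus W_3)\times(\fz_2\oplus\fz_3)$. So it fixes $(\theta,\omega)\in\fz_2\oplus\fz_3$ modulo the lattice. It acts on $\fz$ by an integer matrix, so admissibility forces it to be the identity on $\fz_3$.

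By Lemma \ref{lem:aut}, we can write $g=L_y\circ R^1_{u_1}R^2_{u_2}$ with $y\in G$. This expression is unique up to multiplying $y$ by $\fz_\Z$. Indeed, if such a map is the identity, its action on $W_3$ shows that $y\in N$. Its action on $W$ then gives $u_1=u_2=1$, and so $y\in\fz_\Z$. We may now work in one copy.

The condition $\psi_g(e)=e$ says that $y=(\iota x,z)\,(a_1,a_2)$, with $x\in D_1$, $z\in\fz$, and $a_1,a_2$ diagonal. By \eqref{eq:iota}, the condition $\psi_g(n)\in n\fz_\Z$ is then equivalent to
\[
a_1a_2^{-2}u_1=1,\qquad 2B(x,1)\in\cO^0,\qquad u_2\in S(\theta).
\]
The first equation says that $u_1\in\Lambda$ and $(a_1,a_2)=(u_1^{-1},1)(a_2^2,a_2)$. The elements $(a_2^2,a_2)$ form the group $\exp(\R e_i)\times\langle(1,-1)\rangle$. For the second condition, note that $B(x,1)=\bar x-x$ lies in $D_1^0$, which meets $\cO^0$ only in $0$. So $x$ is a real scalar.

This gives the listed elements. The factors commute because $h_u$ and $(1,-1)$ fix $v$ and $e$, and because $R^1$ and $R^2$ act on different summands.

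Such an element acts trivially on the base exactly when $a_1,a_2\in\{\pm1\}$. This means that $u_1=\pm1$ and that the component in $\exp(\R e_i)$ is trivial. The map $h_{-1}$ commutes with $T_1$.
\end{proof}

\subsection{Creating symmetries}

\begin{lem}\label{lem:theta}
If $1$ and the coordinates of $\theta$ are linearly independent over $\Q$, then $S(\theta)=\{\pm1\}$. On the other hand, $S(\theta)$ is conjugate to $\Lambda$ by an element of $\Gamma_0$ for a dense set of $\theta\in D_\R^0$.
\end{lem}

\begin{proof}
In the first case, $u\in S(\theta)$ satisfies $\bar uzu=z$ for all $z\in D^0$. As in Lemma \ref{lem:aut}, $u$ is central, and then $u^2=1$.

For $\gamma\in\Gamma_0$, put $x_\gamma=\gamma^{-1}(\gamma_0-\bar\gamma_0)\gamma\in D^0$. Consider
\[
\theta=t_1x_\gamma+t_2(\sqrt{17}\,x_\gamma),
\]
where $\sqrt{17}\in E$, and the real numbers $1,t_1,t_2$ are linearly independent over $\Q$. Then $u\in S(\theta)$ if and only if $\bar ux_\gamma u=x_\gamma$. Taking norms gives $\Nrd u=\pm1$. If $\Nrd u=-1$, then $u$ anticommutes with $x_\gamma$. It is therefore pure and $u^2=1$, which is impossible in a division algebra. So $\Nrd u=1$ and $u$ commutes with $x_\gamma$. Hence $S(\theta)=\gamma^{-1}\Lambda\gamma$.

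These points $\theta$ are dense in the subtorus $T_\gamma$ of $D_\R^0/\cO^0$ spanned by $Ex_\gamma$. It remains to see that $\bigcup_\gamma T_\gamma$ is dense. The characters of $D^0_\R/\cO^0$ are $z\mapsto\exp(2\pi i\,\mathrm{Tr}_{E/\Q}\Trd(yz))$, with $y$ in a lattice of $D^0$. Such a character is trivial on $T_\gamma$ exactly when $\Trd(yx_\gamma)=0$.

For $y\ne0$, the function $\gamma\mapsto\Trd(yx_\gamma)$ extends at the first place to a non-zero analytic function on $\SL_2(\R)$, because the adjoint representation is irreducible. Since $\Gamma_0$ projects densely to $\SL_2(\R)$, any finite number of these functions are simultaneously non-zero at some $\gamma$. So along a suitable sequence of $\gamma$, the Haar measures of $T_\gamma$ converge to the Haar measure of the whole torus.
\end{proof}

\section{The centralizer of the perturbation}\label{sec:cent}

\subsection{Choice of the time change}

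Each $X_i$ is the same irreducible quotient of $\mathrm{PSL}_2(\R)^2$. Let $A$ be the diagonal subgroup of $\mathrm{PSL}_2(\R)^2$, and drop the index $i$ for the moment. The next lemma is a form of the higher-rank trick of Katok and Spatzier \cite{KS}.

\begin{lem}\label{lem:variance}
There is a smooth function $q$ satisfying \eqref{eq:q} such that $Q(s,x)-Q(s,bx)$ is unbounded in $(s,x)$ for every $b\in A\setminus\exp(\R e)$.
\end{lem}

\begin{proof}
For smooth real functions of mean zero, put $\Sigma(q,q')=\int_\R\langle q\circ\varphi^s,q'\rangle\,ds$. This converges by (F5).

Fix a point outside a compact $A$-orbit. For small $r$, take $\beta\ge0$ supported in the $r$-ball about this point, equal to $1$ on the ball of radius $r/2$, and with $\|\beta\|_{C^\ell}=O(r^{-\ell})$. Then $\mu=\int\beta=O(r^6)$. The correlation $\langle\beta\circ\varphi^s,\beta\rangle$ is non-negative, and it is at least $cr^6$ for $|s|\le cr$, for some constant $c>0$. Using (F5) for $|s|\ge1/r$, we obtain
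\[
\Sigma(\beta-\mu,\beta-\mu)\ge c^2r^7-2\mu^2/r-Cr^{-2\ell}e^{-\eta/r}>0
\]
when $r$ is small. Put $q=\beta/\mu-1$. Then \eqref{eq:q} holds and $\Sigma(q,q)>0$.

If $Q(s,x)-Q(s,bx)$ is bounded, then so is $Q(s,x)-Q(s,b^jx)$ for each $j\ge1$. Hence
\[
0=\lim_{s\to\infty}\frac1s\|Q(s,\cdot)-Q(s,b^j\cdot)\|_{L^2}^2=2\Sigma(q,q)-2\Sigma(q,q\circ b^j).
\]
If $b\notin\exp(\R e)$, then $|se+j\log b|\ge c'(|s|+j)$ for some $c'>0$. By (F5), $\Sigma(q,q\circ b^j)\to0$ as $j\to\infty$. This contradicts $\Sigma(q,q)>0$.
\end{proof}

From now on, every $q_i$ is this function.

\subsection{Commuting homeomorphisms}

\begin{prop}\label{prop:cent}
There is $\delta_0>0$ with the following property. Let $0\le\delta<\delta_0$, let $n$ be admissible, and suppose that $f=f_{\delta,n}$ is accessible. Then the group of homeomorphisms commuting with $f$ is $\cC(n)$ if $\delta=0$, and is $\alpha(\R^k)\times\cC_0(n)$ if $\delta>0$.
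\end{prop}

\begin{proof}
The listed maps commute with $f$. Indeed, elements of $\cC_0(n)$ commute with $\exp\fr$ and preserve each $q_i$, so they commute with $\alpha$. The product is direct because $\alpha$ acts faithfully on the base.

Conversely, let $g$ be a homeomorphism commuting with $f$. By accessibility, every continuous $f$-invariant function is constant.

\smallskip
\noindent\textbf{Step 1: lifting.} By Lemma \ref{lem:extend}, a lift of $g$ to $\tilde G$ satisfies $\tilde g(x\gamma)=\tilde g(x)\psi(\gamma)$ for $\gamma\in\tilde\Gamma$, where $\psi\in\mathrm{Aut}(\tilde G)$. Thus
\[
\tilde g(x)=\kappa(x)\psi(x)
\]
for a continuous map $\kappa:X\to\tilde G$. Regard $F_m$ from \eqref{eq:F} as taking values in $\tilde G$, and lift $f$ by $\tilde f(x)=F_1(x)x$.

The lifts $\tilde g\tilde f$ and $\tilde f\tilde g$ differ by some $z\in\tilde\Gamma$. Both induce $\psi$ on $\tilde\Gamma$, so $z$ is central in $\tilde\Gamma$, and hence in $\tilde G$. We obtain
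\begin{equation}\label{eq:comm}
\kappa(f^mx)\,\psi(F_m(x))=z^m\,F_m(gx)\,\kappa(x),\qquad m\in\Z .
\end{equation}

\smallskip
\noindent\textbf{Step 2: the direction of the flow is preserved.} The automorphisms $\Theta_x=\Ad\kappa(x)\circ\psi$ of $\fg$ form a compact family, and
\[
\Theta_{f^mx}\Ad F_m(x)=\Ad F_m(gx)\,\Theta_x .
\]
Decompose $\fg$ into weight spaces $\fg_\lambda$ for $\fr$. Suppose that $\Theta_x$ has a non-zero component from $\fg_\lambda$ to $\fg_\nu$. Since $\Ad n^m$ preserves the weight spaces and grows polynomially,
\[
\nu(\tau_m(gx)\cdot e)-\lambda(\tau_m(x)\cdot e)\le O(\log|m|).
\]
Let $m\to\pm\infty$ and use \eqref{eq:F}. This gives $|\nu(e)-\lambda(e)|\le C'\delta$, where $C'$ does not depend on $n$ or $g$. For $\delta_0$ small enough, it follows that $\nu(e)=\lambda(e)$.

So $\Theta_x$ commutes with $\ad e$, that is, $\Theta_xe-e\in\fz$. Since $\Theta_xe$ lies in a Levi subalgebra, it equals $\Ad(w)e$ for some $w\in N$. Reducing modulo $\fz$ shows that $w\in N^0$. Hence $\Theta_xe=e$ for all $x$.

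\smallskip
\noindent\textbf{Step 3: $g$ is affine up to motion along $\exp\fr$.} Fix $x_0\in X$. Let $g_0$ be the affine map $L_{\kappa(x_0)}\circ\psi$, with linear part $\psi_0$, and put $l(x)=\kappa(x)\kappa(x_0)^{-1}$. Then $g(x)=l(x)g_0(x)$.

By Step 2, $\psi_0(e)=e$ and $l(x)$ centralizes $e$. As $X$ is connected, $l$ takes values in $L=\exp(\mathfrak a)\ltimes N^0$, where $\mathfrak a$ is the diagonal subalgebra. Since $\psi$ preserves $\Gamma$ and the lattice in each copy of $G_0$ is irreducible, $\psi_0$ permutes the $k$ copies of $G$. So it permutes the $e_i$.

Equation \eqref{eq:comm} holds with $\kappa,\psi$ replaced by $l,\psi_0$. In particular $z\in L$, and so $z\in\fz_\Z$. Let $\bar l$ be the image of $l$ in the quotient of $L$ by its central subgroup $\exp\fr$. Then
\[
\bar l(f^mx)=(zn)^m\;\bar l(x)\;\psi_0(n)^{-m}.
\]
Both $zn$ and $\psi_0(n)$ lie in $N^0$. So the component of the right side in $\exp(\mathfrak a/\fr)$ is constant in $m$, and its component in $N^0$ is polynomial in $m$. The left side is bounded, so both sides are constant in $m$.

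Thus $\bar l$ is $f$-invariant, and hence $\bar l\equiv\bar l(x_0)=1$. The equation now gives $\psi_0(n)=zn$. We have shown that $g_0\in\cC(n)$ and that $l$ takes values in $\exp\fr$. Equivalently,
\[
g(x)=\alpha(\rho(x))\,g_0(x)
\]
for a continuous map $\rho:X\to\R^k$.

\smallskip
\noindent\textbf{Step 4: the action on the base.} By Proposition \ref{prop:affine}, $g_0$ commutes with $\exp\fr$ and acts on $X_i$ by some $b_i\in A$. We compute
\begin{align*}
g(f^mx)&=\alpha\big(\rho(f^mx)+c(\tau_m(x),g_0x)\big)\,n^mg_0x,\\
f^m(gx)&=\alpha\big(\rho(x)+c(\tau_m(x),x)\big)\,n^mg_0x .
\end{align*}
The action $\alpha$ is free on a dense set, since almost every orbit of each $\varphi_i$ is dense. By continuity,
\begin{equation}\label{eq:rho}
\rho(f^mx)-\rho(x)=\delta\sum_i\Big(Q_i(\tau^i_m(x),x)-Q_i(\tau_m^i(x),b_ix)\Big)\varepsilon_{i'}
\end{equation}
for all $x$ and $m$, where $\tau_m^i$ is the $i$-th coordinate of $\tau_m$.

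If $\delta=0$, then $\rho$ is $f$-invariant, hence constant, and $g\in\cC(n)$.

Suppose $\delta>0$. The left side of \eqref{eq:rho} is bounded. The sequence $\tau_m^i(x)$ tends to $\pm\infty$ as $m\to\pm\infty$, with uniformly bounded gaps. So $Q_i(s,x)-Q_i(s,b_ix)$ is bounded in $(s,x)$. By Lemma \ref{lem:variance}, $b_i\in\exp(\R e_i)$. After multiplying $g_0$ by an element of $\exp\fr$ and changing $\rho$ accordingly, we may assume that $g_0\in\cC_0(n)$. Now the right side of \eqref{eq:rho} vanishes. So $\rho$ is constant, and $g\in\alpha(\R^k)\,\cC_0(n)$.
\end{proof}

\begin{lem}\label{lem:top}
For $\delta>0$, the map $f_{\delta,n}$ is not topologically conjugate to an affine map of $X$.
\end{lem}

\begin{proof}
Suppose $hf=f_1h$, where $h$ is a homeomorphism and $f_1$ is affine. As in Step 1, write $\tilde h(x)=\kappa(x)\psi(x)$ and $\tilde f_1(x)=a\psi_1(x)$. For some $\gamma\in\tilde\Gamma$ we have $\tilde h\tilde f(x)=\tilde f_1\tilde h(x)\,\gamma$.

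Comparing the automorphisms induced by the two sides gives $\psi_1=\Inn(\gamma)$ on $\tilde\Gamma$. By Lemma \ref{lem:extend}, the same holds on $\tilde G$. Therefore
\[
\psi(F_m(x))=\kappa(f^mx)^{-1}(a\gamma)^m\kappa(x).
\]
Since $\kappa$ is bounded, the growth rate $\chi(x)$ does not depend on $x$. This contradicts Lemma \ref{lem:growth}.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:irred}}\label{sec:proofs}

We take $k=2$ for Theorem \ref{thm:main} and $k=1$ for Theorem \ref{thm:irred}.

\smallskip
\noindent\textbf{The maps.} By Lemma \ref{lem:theta}, there is $\theta_0$ with $S(\theta_0)=\{\pm1\}$, and there is a sequence $\theta_j\to\theta_0$ with $S(\theta_j)$ conjugate to $\Lambda$ for $j\ge1$. Choose $\omega$ so that $n_j=n(\theta_j,\omega)$ is admissible for every $j\ge0$. This excludes only countably many hyperplanes. Choose positive numbers $\delta_j\to0$, and put
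\[
f_0=f_{0,n_0},\qquad f_j=f_{\delta_j,n_j}\quad(j\ge1).
\]
Then $f_0$ is an accessible translation and $f_j\to f_0$ in $C^\infty$. After discarding finitely many terms, each $f_j$ is accessible by (F1), and $\delta_j<\delta_0$. Lemmas \ref{lem:growth} and \ref{lem:top} give assertion (3).

\smallskip
\noindent\textbf{The centralizers.} By Proposition \ref{prop:cent}, all homeomorphisms commuting with $f_0$ or $f_j$ are smooth. Together with Proposition \ref{prop:affine}, it gives
\begin{align*}
\cZ(f_0)&\cong\Big(\R^2\times\Z/2\Z\times(T_1\rtimes\Lambda)\times(T_2\times\{\pm1\})\times T_3\Big)^k,\\
\cZ(f_j)&\cong\Big(\R^2\times\Z/2\Z\times(T_1\times\{\pm1\})\times(T_2\rtimes S(\theta_j))\times T_3\Big)^k .
\end{align*}
These identifications are continuous bijective homomorphisms between Polish groups, so they are homeomorphisms.

Both $T_1$ and $T_2$ are the torus $D^0_\R/\cO^0$, and both semidirect products are defined by the action $z\mapsto\bar uzu$. If $S(\theta_j)=\gamma^{-1}\Lambda\gamma$, then conjugation by $\gamma$ on both factors is an isomorphism
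\[
T_2\rtimes S(\theta_j)\longrightarrow T_1\rtimes\Lambda .
\]
So both centralizers are isomorphic to the $k$-th power of \eqref{eq:group}. This proves (1).

\smallskip
\noindent\textbf{Rank-one factors.} For $k=2$, the group $\cZ(f_j)$ has no rank-one factor by Proposition \ref{prop:nofactor}. Suppose that $\cZ(f_0)$ has a rank-one factor $\pi$, with $k=1$ or $2$.

In the $i$-th copy, $\cZ'$ contains $\exp(\R e_i)$ and $h_u$ for some non-zero power $u$ of $\gamma_0$. If $\bar\sigma$ vanishes on $\exp(\R e_i)$, put $g_i=L_{\exp e_i}$. Otherwise, choose $s$ so that $g_i=L_{\exp(se_i)}h_u$ lies in $\ker\bar\sigma$. In both cases $g_i$ acts on $X_i$ by a non-trivial element of $A$. This is because $e_i$ is non-zero in the second $\SL_2(\R)$ factor, while $h_u$ acts on the base through the first factor only.

Put $g=\prod g_i\in\ker\bar\sigma$. Then $H_g$ contains at least one $\SL_2(\R)$ factor from each copy. Let $M$ be the identity component of the closure of $H_g\Gamma$. It is normal in $G$ by Zariski density, and $\Gamma$ has discrete image in $G/M$. Since $N_\Z$ is cocompact in $N$, the image of $\Gamma$ in $G/MN$ is also discrete. By irreducibility this image is dense, so $MN=G$. Then $G/M$ is perfect and nilpotent, so $M=G$.

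Thus $H_g$ has a dense orbit in $X$. By \eqref{eq:distal}, $\pi$ is constant on this orbit, and hence on $X$. This contradiction proves (2) in Theorem \ref{thm:main}, and the corresponding assertion in Theorem \ref{thm:irred}.

\smallskip
Finally, the invariant densities of the $f_j$ converge to $1$ in $C^\infty$. By (F6), we may conjugate the $f_j$ by diffeomorphisms tending to the identity so that they preserve Haar measure. All the other conclusions are unaffected. \qed

\end{document}
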